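\documentclass[11pt,a4paper]{amsart}
\usepackage{amssymb,amsmath,amsthm,mathrsfs}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=red]{hyperref}

\newcommand{\RN}{\mathbb R^N}
\newcommand{\G}{\Gamma}
\newcommand{\So}{\mathscr S}
\newcommand{\sA}{\mathscr A}
\newcommand{\As}{(-\mathscr A)^s}
\newcommand{\Ia}{\mathscr I_\alpha}
\newcommand{\Is}{\mathscr I_{2s}}
\newcommand{\Lo}{\mathscr L^{2s,p}}
\newcommand{\la}{\lambda}
\newcommand{\tr}{\operatorname{tr}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Hardy-Littlewood-Sobolev inequalities by truncation]{Hardy-Littlewood-Sobolev inequalities for hypoelliptic semigroups by a single truncation}
\author{Claude}
\date{Autonomous unpublished manuscript}

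\begin{abstract}
In 2019 Garofalo and Tralli extended the Hardy-Littlewood-Sobolev theorem to the degenerate Ornstein-Uhlenbeck semigroups of Kolmogorov and H\"ormander whose drift matrix has nonnegative trace. In this note we prove their theorem in a few lines, with explicit constants, from H\"older's inequality and Tonelli's theorem. No maximal function, subordination or interpolation theorem is used. The strong estimate and the weak endpoint estimate both come from one $L^1$ inequality between the truncations of a function and those of its potential. The Sobolev embeddings then follow from a Frullani integral.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}\label{S:intro}

The theorem of Hardy, Littlewood and Sobolev measures the integrability gained by fractional integration. In $\RN$ it says that, for $1<p<q<\infty$,
\[
\|(-\Delta)^{-\alpha/2} f\|_q\le C\|f\|_p\qquad\text{when}\qquad \frac1p-\frac1q=\frac\alpha N,
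\]
and that a weak form of the inequality survives at $p=1$. Varopoulos \cite{V85} showed that this is a theorem about the heat semigroup, in which $N$ enters only as a rate of decay.

This note concerns the operators
\begin{equation}\label{A}
\sA u=\tr(Q\nabla^2u)+\langle BX,\nabla u\rangle,\qquad X\in\RN,
\end{equation}
where $Q=Q^\star\ge0$ and $B$ are constant real matrices. Our standing assumptions are
\begin{equation}\label{standing}
K(t)=\frac1t\int_0^te^{\tau B}Qe^{\tau B^\star}d\tau>0\quad\text{for all }t>0,\qquad\qquad \tr B\ge0.
\end{equation}
The first is H\"ormander's condition \cite{Ho} for the hypoellipticity of $\sA-\partial_t$. The model is Kolmogorov's operator $\Delta_v+\langle v,\nabla_x\rangle$, see \cite{Kol}. In general the semigroup $P_t$ generated by $\sA$ is not symmetric, and its volume function $V(t)=\omega_N\det(tK(t))^{1/2}$ need not be doubling.

Suppose that for some $D,\gamma_D>0$ one has
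\begin{equation}\label{vol}
V(t)\ge\gamma_D\,t^{D/2}\qquad\text{for all }t>0.
\end{equation}
The main theorem of Garofalo and Tralli \cite[Theorem 7.4]{GT} states that, for $0<\alpha<D$, the Riesz potential
\begin{equation}\label{Ia}
\Ia f(X)=\frac1{\G(\alpha/2)}\int_0^\infty t^{\alpha/2-1}P_tf(X)\,dt
\end{equation}
maps $L^1$ into $L^{\frac D{D-\alpha},\infty}$, and maps $L^p$ into $L^q$ when $1<p<D/\alpha$ and $\frac1p-\frac1q=\frac\alpha D$. From it they derive a Sobolev embedding for $\As$. Our purpose is to give a simpler proof of both results.

There are two standard approaches to theorems of this kind. Both start by splitting the integral \eqref{Ia} into small and large times.
\begin{itemize}
\item[a)] One can bound the small times by a maximal function, as Hedberg \cite{He} did in $\RN$. A maximal theorem is then needed. For symmetric semigroups it is Stein's \cite{Steinlp}, see \cite{V85} and \cite[Section 2]{AB}. In \cite{GT} it is obtained from the Poisson semigroup, the Hopf-Dunford-Schwartz ergodic theorem and real interpolation. The martingale proofs in \cite{AB} and \cite{Kim} also rely on maximal inequalities.
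\item[b)] One can bound the small times in $L^p$ and use Chebyshev's inequality. This gives weak type $(p,q)$ only, and the strong estimate is then supplied by the off-diagonal Marcinkiewicz theorem \cite[Appendix B]{Stein}. See \cite[Chapter V]{Stein}, \cite[Section 2.4]{Da} and \cite[Section II.2]{VSC}.
\end{itemize}
Approach b) does not require symmetry and applies to \eqref{A}. It is the shortest earlier proof that we know, and the closest to ours. Its weak-type step is brief, but the passage to the strong estimate is left to a theorem whose proof is much longer than that step.

We show that a modification of the weak-type step, of the same length, already gives the strong estimate. For a normalised $f\ge0$, a suitable multiple $F$ of $\Ia f$, and $r=p/q$, we prove that
\begin{equation}\label{intro-key}
\int_{\RN}(F-\la^r)_+\,dX\le r\la^{r-1}\int_{\RN}(f-\la)_+\,dX\qquad\text{for all }\la>0.
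\end{equation}
Integrated against a power of $\la$, the two sides become multiples of $\|F\|_q^q$ and $\|f\|_p^p$. When $p=1$, a single value of $\la$ gives the weak estimate.

The note is organised as follows. In Section \ref{S:prelim} we recall the kernel of $P_t$ and verify the few facts about it that we use. Section \ref{S:key} contains the proof of \eqref{intro-key} and of the main result, Theorem \ref{T:main}. It depends only on the three bounds \eqref{H} below, and not even on the semigroup law. In Section \ref{S:fi} we show that $\Is$ inverts $\As$. In Section \ref{S:sobolev} we deduce the Sobolev embedding. There we also recover the results of \cite{GT} in which $V(t)$ has different exponents at zero and at infinity, by applying Theorem \ref{T:main} twice. No result of \cite{GT} is used.

The ingredients of the argument are classical. The splitting of \eqref{Ia} is that of a) and b). Cutting a function at a variable height and integrating over the heights goes back to Wiener \cite{Wi} and Marcinkiewicz \cite{Ma}, and the quantity $\int(f-\la)_+$ is familiar from the theory of majorisation \cite{HLP}. For the Euclidean kernel, Lieb and Loss \cite[Section 4.3]{LL} give a different interpolation-free proof, based on a triple layer-cake integral. The identity in Section \ref{S:fi} is a form of Marchaud's inversion formula, for which see \cite{SKM}. Our contribution is to link the splitting time to the cutting height so as to obtain \eqref{intro-key}, an inequality that we have not seen in the literature.

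\subsection{Notation}
Function spaces are over $\RN$, and $\So$ is the Schwartz class. We write $|E|$ for Lebesgue measure, $\omega_N$ for the measure of the unit ball, $a_+=\max\{a,0\}$ and $p'=p/(p-1)$. The weak $L^q$ quasinorm is $\|f\|_{q,\infty}=\sup_{\la>0}\la\,|\{|f|>\la\}|^{1/q}$. Theorem numbers in \cite{GT} refer to the preprint of April 2019.

\section{Preliminaries}\label{S:prelim}

\subsection{The transition kernel}
The semigroup associated with \eqref{A} is given by $P_tf(X)=\int_{\RN}p(X,Y,t)f(Y)\,dY$, where
\[
p(X,Y,t)=\frac{c_N}{V(t)}\exp\Big(-\frac{\langle K(t)^{-1}(Y-e^{tB}X),Y-e^{tB}X\rangle}{4t}\Big)
\]
and $c_N=(4\pi)^{-N/2}\omega_N$, see \cite{Ho}. As a function of $Y$ this is the Gaussian probability density with mean $e^{tB}X$ and covariance $2tK(t)$. The substitution $Z=e^{tB}X$ shows that its integral in $X$ equals $e^{-t\tr B}$. Hence \eqref{standing} and \eqref{vol} give, with $\kappa=c_N/\gamma_D$,
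\begin{equation}\label{H}
\int_{\RN}p(X,Y,t)\,dY\le1,\qquad\int_{\RN}p(X,Y,t)\,dX\le1,\qquad 0\le p(X,Y,t)\le\kappa\,t^{-D/2}.
\end{equation}
The first two bounds do not use \eqref{vol}. The first one and H\"older's inequality give $|P_tf|^p\le P_t(|f|^p)$ for $1\le p<\infty$. By the second one, $P_t$ is therefore a contraction on $L^p$.

\subsection{The semigroup and its fractional powers}
This subsection is needed only in Sections \ref{S:fi} and \ref{S:sobolev}. The following lemma is classical, and we include its verification.

\begin{lemma}\label{L:semi}
For $f\in\So$ and $t,\tau>0$ one has
\[
P_tP_\tau f=P_{t+\tau}f,\qquad\qquad P_tf-f=\int_0^tP_\sigma\sA f\,d\sigma.
\]
\end{lemma}

\begin{proof}
By Fourier inversion and Fubini's theorem it suffices to check both identities on $e_\xi(X)=e^{i\langle X,\xi\rangle}$. With $C(t)=tK(t)$, the Fourier transform of the Gaussian gives
\[
P_te_\xi(X)=\exp\big(i\langle e^{tB}X,\xi\rangle-\langle C(t)\xi,\xi\rangle\big).
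\]
The first identity thus follows from $C(t+\tau)=C(\tau)+e^{\tau B}C(t)e^{\tau B^\star}$. Next, $\sA e_\xi(Y)=(i\langle BY,\xi\rangle-\langle Q\xi,\xi\rangle)e_\xi(Y)$ and $Ye_\xi(Y)=-i\nabla_\xi e_\xi(Y)$, so that
\[
P_t\sA e_\xi(X)=\big(i\langle Be^{tB}X,\xi\rangle-\langle(Q+2BC(t))\xi,\xi\rangle\big)P_te_\xi(X).
\]
This equals $\partial_tP_te_\xi(X)$, because $C'=Q+BC+CB^\star$. Integration in $t$ gives the second identity.
\end{proof}

For $0<s<1$ and $f\in\So$ one defines, following Balakrishnan \cite{Ba},
\begin{equation}\label{As}
\As f=\frac s{\G(1-s)}\int_0^\infty\frac{f-P_\tau f}{\tau^{1+s}}\,d\tau.
\end{equation}
Since $\sA f\in\So$, Lemma \ref{L:semi} gives $\|f-P_\tau f\|_p\le\min\{\tau\|\sA f\|_p,2\|f\|_p\}$ for $1\le p\le\infty$. So \eqref{As} converges absolutely in each $L^p$. As in \cite{GT}, for $1\le p<\infty$ the Sobolev space $\Lo$ is the closure of $\So$ in the graph norm $\|f\|_p+\|\As f\|_p$.

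\section{The truncation estimate and the main theorem}\label{S:key}

In this section $p(X,Y,t)$ may be any Borel function satisfying \eqref{H}, with $P_t$ and $\Ia$ defined from it as above. We fix $0<\alpha<D$ and $1\le p<D/\alpha$, and we set
\[
\frac1q=\frac1p-\frac\alpha D,\qquad\qquad r=\frac pq=1-\frac{\alpha p}D\in(0,1).
\]

\begin{proposition}\label{P:key}
Let $f\ge0$ satisfy $\kappa\|f\|_p^p=1$, and let $F=r\,\G(1+\frac\alpha2)\,\Ia f$. Then for every $\la>0$
\begin{equation}\label{key}
\int_{\RN}(F-\la^r)_+\,dX\le r\la^{r-1}\int_{\RN}(f-\la)_+\,dX.
\end{equation}
\end{proposition}

\begin{proof}
Put $\tau=t^{\alpha/2}$ and $T_\tau=P_t$, so that $F=r\int_0^\infty T_\tau f\,d\tau$. The first and third bounds in \eqref{H} give
\[
T_\tau f\le\la+T_\tau(f-\la)_+,\qquad\qquad T_\tau f\le(P_tf^p)^{1/p}\le t^{-\frac D{2p}}=\tau^{-\frac1{1-r}}.
\]
We use the former for $\tau<\la^{r-1}$ and the latter for $\tau>\la^{r-1}$. Since
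\[
r\int_0^{\la^{r-1}}\la\,d\tau+r\int_{\la^{r-1}}^\infty\tau^{-\frac1{1-r}}\,d\tau=r\la^r+(1-r)\la^r=\la^r,
\]
we find
\[
(F-\la^r)_+\le r\int_0^{\la^{r-1}}T_\tau(f-\la)_+\,d\tau.
\]
Now integrate in $X$ and use the second bound in \eqref{H}.
\end{proof}

\begin{theorem}[of Hardy-Littlewood-Sobolev type]\label{T:main}
Assume \eqref{H}. In particular, this covers the semigroup of \eqref{A} under \eqref{standing} and \eqref{vol}. For every $f\in L^p$ the integral \eqref{Ia} converges absolutely almost everywhere, and:
\begin{itemize}
\item[(i)] if $p=1$, so that $q=\frac D{D-\alpha}$, then
\[
\|\Ia f\|_{q,\infty}\le S_1\|f\|_1,\qquad S_1=\frac{2q\,\kappa^{\alpha/D}}{\G(1+\frac\alpha2)};
\]
\item[(ii)] if $1<p<D/\alpha$, then
\[
\|\Ia f\|_q\le S_p\|f\|_p,\qquad S_p=\frac{\kappa^{\alpha/D}}{\G(1+\frac\alpha2)}\,\frac qp\Big(\frac{p'}{q'}\Big)^{1/q}.
\]
\end{itemize}
\end{theorem}

\begin{proof}
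It suffices to prove the estimates for $f\ge0$. Applied to $|f|$ they give the absolute convergence, and $|\Ia f|\le\Ia|f|$. By homogeneity we may assume that $\kappa\|f\|_p^p=1$, and then $\|f\|_p^{p/q}=\kappa^{\alpha/D}\|f\|_p$. Let $F$ be as in Proposition \ref{P:key}.

(i) Here $r=1/q$. Taking $\la=\mu^q$ in \eqref{key}, we get $\mu\,|\{F>2\mu\}|\le\mu^{1-q}\|f\|_1$ for all $\mu>0$. Hence $\|F\|_{q,\infty}\le2\|f\|_1^{1/q}$, which is (i).

(ii) For $m>1$ and $0\le a\le\infty$ one has $a^m=m(m-1)\int_0^\infty(a-\mu)_+\,\mu^{m-2}\,d\mu$. We apply this first with $m=q$ and $\mu=\la^r$, and then with $m=p$. By Tonelli's theorem, \eqref{key} and $rq=p$,
\begin{align*}
\|F\|_q^q&=q(q-1)\,r\int_0^\infty\la^{p-r-1}\int_{\RN}(F-\la^r)_+\,dX\,d\la\\
&\le q(q-1)\,r^2\int_0^\infty\la^{p-2}\int_{\RN}(f-\la)_+\,dX\,d\la
=\frac{q(q-1)\,r^2}{p(p-1)}\,\|f\|_p^p=\frac{p'}{q'}\,\|f\|_p^p.
\end{align*}
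Taking $q$-th roots gives (ii).
\end{proof}

\section{Fractional integration inverts $\As$}\label{S:fi}

We return to the semigroup of \eqref{A}. To pass from potentials to Sobolev spaces we need the following identity. Its proof reduces to a computation in one variable.

\begin{theorem}\label{T:inverse}
Let $0<s<1$, and suppose that $V(t)\ge\gamma\,t^{d/2}$ for $t\ge1$, where $\gamma>0$ and $d>2s$. Then $f=\Is\As f$ for every $f\in\So$.
\end{theorem}

\begin{proof}
Fix $X$ and let $u(t)=P_tf(X)$, with $u(0)=f(X)$. By Lemma \ref{L:semi}, $u$ is continuous on $[0,\infty)$ and $u'(t)=P_t\sA f(X)$. For any $g\in\So$ we have $|P_tg|\le\min\{\|g\|_\infty,c_N\|g\|_1/V(t)\}$. Taking $g=f$ and $g=\sA f$, we obtain $|u(t)|+|u'(t)|\le C(1+t)^{-d/2}$, and therefore
\begin{equation}\label{dom}
|u(t)-u(t+\tau)|\le2C\min\{1,\tau\}\,(1+t)^{-d/2}.
\end{equation}
Since \eqref{As} converges in $L^\infty$, we may apply $P_t$ under the integral sign. The semigroup law then gives
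\[
\Is\As f(X)=\frac s{\G(s)\G(1-s)}\int_0^\infty\!\!\int_0^\infty t^{s-1}\,\frac{u(t)-u(t+\tau)}{\tau^{1+s}}\,d\tau\,dt.
\]
The double integral converges absolutely, by \eqref{dom} and $s<d/2$. After the substitution $\tau=\sigma t$ it becomes
\[
\int_0^\infty\frac1{\sigma^{1+s}}\int_0^\infty\frac{u(t)-u((1+\sigma)t)}t\,dt\,d\sigma=u(0)\int_0^\infty\frac{\log(1+\sigma)}{\sigma^{1+s}}\,d\sigma.
\]
Here we used Frullani's formula: with $a=1+\sigma$, the inner integral over $(\varepsilon,R)$ equals $\int_\varepsilon^{a\varepsilon}u\frac{dt}t-\int_R^{aR}u\frac{dt}t$, which tends to $u(0)\log a$ as $\varepsilon\to0$ and $R\to\infty$. Finally, an integration by parts gives
\[
s\int_0^\infty\frac{\log(1+\sigma)}{\sigma^{1+s}}\,d\sigma=\int_0^\infty\frac{\sigma^{-s}}{1+\sigma}\,d\sigma=\G(s)\G(1-s).\qedhere
\]
\end{proof}

\section{Embedding theorems of Sobolev type}\label{S:sobolev}

The two preceding sections combine to give \cite[Theorem 7.5]{GT}.

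\begin{theorem}[of Sobolev type]\label{T:sob}
Assume \eqref{vol}. Let $0<s<1$, $1\le p<D/(2s)$ and $\frac1p-\frac1q=\frac{2s}D$. Let $S_p$ be the constant of Theorem \ref{T:main} with $\alpha=2s$.
\begin{itemize}
\item[(a)] If $p>1$, then $\Lo\hookrightarrow L^q$, and $\|f\|_q\le S_p\|\As f\|_p$ for all $f\in\Lo$.
\item[(b)] If $p=1$, then $\mathscr L^{2s,1}\hookrightarrow L^{q,\infty}$, and $\|f\|_{q,\infty}\le S_1\|\As f\|_1$ for all $f\in\mathscr L^{2s,1}$.
\end{itemize}
\end{theorem}

\begin{proof}
Let $f_k\in\So$ converge to $f$ in the graph norm. Theorem \ref{T:inverse}, with $d=D$, gives $f_k=\Is\As f_k$. By Theorem \ref{T:main} the right-hand side converges in measure to $\Is\As f$. Hence $f=\Is\As f$ almost everywhere, and we apply Theorem \ref{T:main} to $\As f\in L^p$.
\end{proof}

Hypothesis \eqref{vol} fails when the exponent of $V(t)$ at zero exceeds its exponent at infinity. This case is the subject of \cite[Theorems 7.6 and 7.7]{GT}. Since Theorem \ref{T:main} does not use the semigroup law, it needs no new estimate.

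\begin{theorem}\label{T:sum}
Suppose that $V(t)\ge\gamma\min\{t^{D_0/2},t^{D_\infty/2}\}$ for all $t>0$, where $\gamma>0$ and $0<D_\infty<D_0$. Let $0<\alpha<D_\infty$ and $1\le p<D_\infty/\alpha$, and set $\frac1{q_j}=\frac1p-\frac\alpha{D_j}$ for $j\in\{0,\infty\}$. There is $S=S(N,D_0,D_\infty,\alpha,\gamma,p)$ such that:
\begin{itemize}
\item[(i)] if $p=1$, then $\Ia$ maps $L^1$ boundedly into $L^{q_0,\infty}+L^{q_\infty,\infty}$, and
\begin{equation}\label{supmin}
\sup_{\la>0}\ \min_{j\in\{0,\infty\}}\ \la\,|\{|\Ia f|>\la\}|^{1/q_j}\le S\|f\|_1;
\end{equation}
\item[(ii)] if $p>1$, then $\|\Ia f\|_{L^{q_0}+L^{q_\infty}}\le S\|f\|_p$;
\item[(iii)] if $\alpha=2s<2$ and $f\in\Lo$, then the same bounds hold with $f$ in place of $\Ia f$ on the left, and $\As f$ in place of $f$ on the right.
\end{itemize}
\end{theorem}

\begin{proof}
The kernels $p(X,Y,t)\mathbf 1_{\{t\le1\}}$ and $p(X,Y,t)\mathbf 1_{\{t>1\}}$ satisfy \eqref{H} with $\kappa=c_N/\gamma$, and with $D=D_0$ and $D=D_\infty$ respectively. Their potentials add up to $\Ia$. So Theorem \ref{T:main} gives (ii) and the first claim in (i). If $p=1$ and $M$ is the larger of the two constants $S_1$, it also gives
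\[
|\{|\Ia f|>\la\}|\le2\max_j\big(2M\|f\|_1/\la\big)^{q_j},
\]
whence \eqref{supmin} with $S=4M$. Part (iii) is proved exactly as Theorem \ref{T:sob}, with $d=D_\infty$.
\end{proof}

\begin{remark}
In the statement of \cite[Theorem 7.6(i)]{GT}, and in its corollary \cite[Theorem 7.7(b)]{GT}, the minimum is printed outside the supremum. What is proved there is \eqref{supmin}, and the order in \eqref{supmin} cannot be reversed.

To see this, take the Kramers operator $\sA=\partial_{vv}-x\partial_v+v\partial_x$. Here $V(t)=\frac\pi2(t^2-\sin^2t)^{1/2}$ is comparable to $\min\{t^2,t\}$, so $D_0=4$ and $D_\infty=2$. Apply the reversed inequality to a nonnegative approximate identity at the origin. By Fatou's lemma, $G(X)=\int_0^\infty t^{\alpha/2-1}p(X,0,t)\,dt$ would belong to $L^{q,\infty}$ for $q=q_0$ or for $q=q_\infty$. Then $\int(G-\la)_+\le C\la^{1-q}$, and the semigroup law gives, for all $T,\la>0$,
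\[
\frac{c\,T^{\alpha/2}}{V(T)}\le\int_0^\infty\frac{c_N\,t^{\alpha/2-1}}{V(T+t)}\,dt=P_TG(0)\le\la+\frac{C'\la^{1-q}}{V(T)}.
\]
With $\la=V(T)^{-1/q}$ we get $T^{\alpha/2}\le C''V(T)^{1-1/q}$. Letting $T\to0$ forces $q\le q_0$, and letting $T\to\infty$ forces $q\ge q_\infty$. This is impossible, since $q_0<q_\infty$.
\end{remark}

\end{document}
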